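\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of Paley's theorem for iterates of Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $f^n$ be the iterates of a finite Blaschke product of degree at least two which fixes the origin. Donaire and Nicolau showed that if $a_n\to0$ and $\sum|a_n|=\infty$, then every complex number is the sum of the series $\sum a_nf^n$ at some point of the unit circle. They also showed that the series defines a Peano curve when $\sum|a_n|$ converges slowly. We give a short, self-contained proof of both theorems. It uses a single property of $f$: on the unit circle, preimages can be chosen so as to contract chords.
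\end{abstract}

\section{Introduction}\label{sec1}

Consider a power series $\sum a_nz^{k_n}$ with $\inf k_{n+1}/k_n>1$. Paley stated, and Weiss proved in \cite{W}, that if its coefficients tend to $0$ and are not absolutely summable, then it converges to any prescribed value at some point of the unit circle $\T$. When the coefficients are summable, the series may still map $\T$ onto a set with interior points, as shown by Salem and Zygmund (\cite{SZ}) and by Kahane, Weiss and Weiss (\cite{KWW}).

Throughout the paper $f$ is a finite Blaschke product which vanishes at the origin and is not a rotation. We write $f^n$ for its $n$-th iterate, $f^0$ being the identity. Series of iterates share many properties of lacunary series; see \cite{NS}, \cite{N} and \cite{CFLQ}. Our aim is to give a simple proof of the following theorem of Donaire and Nicolau (\cite[Theorem 1.1]{DN}).

\begin{theorem}\label{thm1}
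Suppose that the complex numbers $a_n$ satisfy $a_n\to0$ and $\sum|a_n|=\infty$. Then, given $w\in\C$, the series $\sum_{n=1}^\infty a_nf^n(\xi)$ converges to $w$ for some $\xi\in\T$.
\end{theorem}

The same construction proves their result on Peano curves (\cite[Theorem 1.2]{DN}).

\begin{theorem}\label{thm2}
Suppose that the complex numbers $a_n$ satisfy $\sum|a_n|<\infty$ and
\begin{equation}\label{slow}
\lim_{n\to\infty}\frac{|a_n|}{\sum_{k>n}|a_k|}=0 .
\end{equation}
Then the image of $\T$ under $F=\sum_{n=1}^\infty a_nf^n$ contains a disc of positive radius.
\end{theorem}

The main difficulty in both results is an inequality of Sidon type, which we obtain with an explicit constant. Set
\begin{equation}\label{const}
K=\min_{\T}|f'|,\qquad q=\sin\frac{\pi}{2K},\qquad c=\frac{1-q^2}{1+q^2}.
\end{equation}
As recalled in Section~\ref{sec2}, $K>1$, so that $q$ and $c$ belong to $(0,1)$.

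\begin{theorem}\label{thm3}
For any $N\ge0$ and any $a_0,\dots,a_N\in\C$ there is a point $\xi\in\T$ at which
$$
\re\sum_{n=0}^Na_nf^n(\xi)\ge c\sum_{n=0}^N|a_n| .
$$
\end{theorem}

A localized form of this inequality, with an unspecified constant, is \cite[Theorem 1.3]{DN}. That paper gives a short argument when $f$ maps every arc slightly shorter than a half circle onto $\T$, a condition which always fails in degree two. In the general case the proof starts from an $\ell^2$ lower bound taken from \cite{N}, and converts it into an $\ell^1$ bound by splitting the sum into long and short blocks. Distortion estimates and the dynamics of $f$ in the unit disc $\D$ are used to pass from one block to the next, and again in the proofs of Theorems~\ref{thm1} and~\ref{thm2}. Kakaroumpas and Soler i Gibert (\cite{KS}) refined that construction to show that the points $\xi$ in Theorem~\ref{thm1} form a set of Hausdorff dimension one.

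None of these tools is needed here. The new observation is that the contraction of chords by inverse branches of $f$ becomes, after squaring, an inequality which is \emph{affine} in two consecutive points of an orbit. A suitable sum of such inequalities telescopes to Theorem~\ref{thm3}. This is in the spirit of the sub-actions of ergodic optimization (see \cite{Bo}). The recursion \eqref{rec} below may also be compared with the linear recursion $b_{n+1}=a_{n+1}+\overline{f'(0)}\,b_n$, which Chen, Fu, Lin and Qiu (\cite{CFLQ}) use to produce reverse martingales. To deduce Theorems~\ref{thm1} and~\ref{thm2} we keep the strategy of \cite{W} and \cite{DN}, in which each new block is aimed at the remaining error. We join the blocks by the standard shadowing argument for expanding maps, so there are no gaps between them and no cases to distinguish.

Section~\ref{sec2} contains three elementary facts, and Section~\ref{sec3} the proofs of the theorems above. In Section~\ref{sec4} we recover the localized inequality of \cite{DN}, which our proofs do not need, and comment on the scope of the method.

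\section{Auxiliary results}\label{sec2}

Let $z_1=0,z_2,\dots,z_\ell$ be the zeros of $f$, counted with multiplicity; here $\ell\ge2$. Write $f(e^{i\theta})=e^{i\psi(\theta)}$ with $\psi\colon\mathbb R\to\mathbb R$ smooth. Logarithmic differentiation gives
$$
|f'(e^{i\theta})|=\psi'(\theta)=1+\sum_{j=2}^{\ell}\frac{1-|z_j|^2}{|e^{i\theta}-z_j|^2}.
$$
Hence $\psi'\ge K>1$.

\begin{lemma}\label{chord}
Given $p,\zeta\in\T$, there is $\xi\in\T$ with $f(\xi)=\zeta$ and $|\xi-p|\le q\,|\zeta-f(p)|$.
\end{lemma}

\begin{proof}
Write $p=e^{i\theta}$ and $\zeta=f(p)e^{it}$ with $|t|\le\pi$. Since $\psi'\ge K$, there is $s$ with $|s|\le|t|/K$ and $\psi(\theta+s)-\psi(\theta)=t$. Then $\xi=pe^{is}$ is a preimage of $\zeta$. The quotient $\sin(x/K)/\sin x$ increases on $(0,\pi/2]$: its logarithmic derivative $K^{-1}\cot(x/K)-\cot x$ is positive because $x\cot x$ decreases. The quotient is therefore at most $q$, and
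\[
|\xi-p|\le2\sin\frac{|t|}{2K}\le2q\sin\frac{|t|}{2}=q\,|\zeta-f(p)|.\qedhere
\]
\end{proof}

\begin{corollary}\label{shadow}
Given $\xi,\zeta\in\T$ and an integer $M\ge0$, there is $\xi'\in\T$ with $f^{M+1}(\xi')=\zeta$ and
\begin{equation}\label{close}
|f^n(\xi')-f^n(\xi)|\le2q^{M-n},\qquad 0\le n\le M .
\end{equation}
\end{corollary}

\begin{proof}
Take $M+1$ successive preimages of $\zeta$, using Lemma~\ref{chord} with $p=f^M(\xi),\dots,f(\xi),\xi$ in turn. The distance to the corresponding point of the orbit of $\xi$ is at most $2$ at the start, and shrinks by at least the factor $q$ at each step.
\end{proof}

\begin{lemma}\label{decay}
Let $0<\rho<1$ and let $x_n,\delta_n\ge0$ satisfy $x_{n+1}\le\rho x_n+\delta_n$ for all large $n$. If $\delta_n\to0$, then $x_n\to0$.
\end{lemma}

\begin{proof}
Iterating from a large index $j$ gives $\limsup x_n\le(1-\rho)^{-1}\sup_{n\ge j}\delta_n$. Let $j\to\infty$.
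\end{proof}

\section{Proofs of the main results}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Define $b_n\in\C$ and $p_n\in\T$, $0\le n\le N$, recursively by
\begin{equation}\label{rec}
b_0=a_0,\qquad b_n=|b_n|\,\overline{p_n},\qquad b_{n+1}=a_{n+1}+q^2|b_n|\,\overline{f(p_n)},
\end{equation}
where $p_n$ is arbitrary if $b_n=0$. Since $|a_{n+1}|\le|b_{n+1}|+q^2|b_n|$, we have $\sum|a_n|\le(1+q^2)\sum|b_n|$.

Next we choose an orbit backwards. Put $\xi_N=p_N$ and, for $n=N-1,\dots,0$, use Lemma~\ref{chord} to pick $\xi_n\in\T$ with $f(\xi_n)=\xi_{n+1}$ and $|\xi_n-p_n|\le q|\xi_{n+1}-f(p_n)|$. As $|u-v|^2=2-2\re(\bar uv)$ for $u,v\in\T$, squaring this inequality gives
$$
1-\re(\overline{p_n}\,\xi_n)\le q^2-q^2\re\bigl(\overline{f(p_n)}\,\xi_{n+1}\bigr).
$$
Multiplying by $|b_n|$ and using \eqref{rec}, we obtain
$$
\re(a_{n+1}\xi_{n+1})\ge(1-q^2)|b_n|+\re(b_{n+1}\xi_{n+1})-\re(b_n\xi_n),\qquad 0\le n<N .
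$$
Add these inequalities. Since $b_0=a_0$ and $b_N\xi_N=|b_N|$, the result is
$$
\re\sum_{n=0}^Na_n\xi_n\ge(1-q^2)\sum_{n=0}^{N-1}|b_n|+|b_N|\ge\frac{1-q^2}{1+q^2}\sum_{n=0}^N|a_n| .
$$
As $\xi_n=f^n(\xi_0)$, we may take $\xi=\xi_0$.
\end{proof}

Fix now a sequence $\{a_n\}_{n\ge1}$. Put $\gamma=\sqrt{1-c^2}\in(0,1)$ and, for $N\ge0$,
$$
F_N=\sum_{n=1}^Na_nf^n,\qquad E_N=\sum_{n=1}^Nq^{N-n}|a_n|,\qquad R_N=\sum_{n>N}|a_n|\in[0,\infty].
$$
The next result is the inductive step for both remaining theorems. It plays the role of \cite[Corollary 3.1]{DN}.

\begin{corollary}\label{step}
Let $w\in\C$, $\xi\in\T$ and $M\ge0$, and suppose that $d=|w-F_M(\xi)|<R_M$. Then there are $N>M$ and a point $\xi'\in\T$ satisfying \eqref{close} such that
\begin{align}
\sum_{n=M+1}^N|a_n|&\le d+|a_N|,\label{mass}\\
|w-F_N(\xi')|&\le\gamma d+|a_N|+2E_M.\label{gain}
\end{align}
\end{corollary}

\begin{proof}
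Since $cd<R_M$, there is a first $N>M$ for which $A=\sum_{n=M+1}^N|a_n|\ge cd$. Then $0\le A-cd\le|a_N|$, which gives \eqref{mass}. Let $v=w-F_M(\xi)$. Theorem~\ref{thm3}, applied to the coefficients $\bar va_{M+1},\dots,\bar va_N$, provides $\zeta\in\T$ such that
$$
u=\sum_{n=M+1}^Na_nf^{n-M-1}(\zeta)
$$
satisfies $\re(\bar vu)\ge cdA$. As $|u|\le A$,
$$
|v-u|^2\le d^2-2cdA+A^2=\gamma^2d^2+(A-cd)^2\le(\gamma d+|a_N|)^2 .
$$
Let $\xi'$ be the point given by Corollary~\ref{shadow}. Then $w-F_N(\xi')=(v-u)+F_M(\xi)-F_M(\xi')$, and $|F_M(\xi)-F_M(\xi')|\le2E_M$ by \eqref{close}. This proves \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Start from any $N_0\ge0$ and $\xi_0\in\T$. Given $(N_k,\xi_k)$, put $d_k=|w-F_{N_k}(\xi_k)|$. Provided that
\begin{equation}\label{go}
d_k<R_{N_k},
\end{equation}
Corollary~\ref{step} applied to $(M,\xi)=(N_k,\xi_k)$ yields the next pair $(N_{k+1},\xi_{k+1})=(N,\xi')$. Since $\sum|a_n|=\infty$, condition \eqref{go} holds for every $k$. The rest of the proof uses only this fact and the hypothesis $a_n\to0$.

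As $E_{n+1}=qE_n+|a_{n+1}|$, Lemma~\ref{decay} gives $E_n\to0$. By \eqref{gain},
$$
d_{k+1}\le\gamma d_k+|a_{N_{k+1}}|+2E_{N_k},
$$
so the same lemma gives $d_k\to0$. By \eqref{close},
$$
\sum_{j\ge k}|f^n(\xi_{j+1})-f^n(\xi_j)|\le\sum_{j\ge k}2q^{N_j-n}\le\frac{2q^{N_k-n}}{1-q},\qquad0\le n\le N_k .
$$
The case $n=0$ shows that $\xi_k$ converges to a point $\xi\in\T$. The other values of $n$ then give $|F_{N_k}(\xi)-F_{N_k}(\xi_k)|\le2E_{N_k}/(1-q)$. Together with \eqref{mass}, this yields
$$
|w-F_N(\xi)|\le2d_k+|a_{N_{k+1}}|+\frac{2E_{N_k}}{1-q},\qquad N_k\le N\le N_{k+1}.
$$
The right-hand side tends to $0$, so $F_N(\xi)\to w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By the previous proof, it suffices to find a disc of values $w$ for which \eqref{go} holds at every step. As in \cite{DN}, we keep the error below a fixed fraction of the tail. Condition \eqref{slow} presupposes that $R_n>0$ for all $n$, and it implies $R_n/R_{n+1}\to1$. Since
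$$
\frac{E_{n+1}}{R_{n+1}}=q\,\frac{R_n}{R_{n+1}}\,\frac{E_n}{R_n}+\frac{|a_{n+1}|}{R_{n+1}},
$$
Lemma~\ref{decay} gives $E_n/R_n\to0$. Put $\eta=(1-\gamma)/2$ and choose $N_0\ge1$ such that
$$
|a_n|\le E_n\le\eta^2R_n/4,\qquad n\ge N_0 .
$$
Fix $\xi_0\in\T$ and let $w$ be any point of the disc $|w-F_{N_0}(\xi_0)|\le\eta R_{N_0}$. We claim that $d_k\le\eta R_{N_k}$ for all $k$, which implies \eqref{go}. This is true for $k=0$. If it is true for $k$, then the next pair is defined, and both $|a_{N_{k+1}}|$ and $E_{N_k}$ are at most $\eta^2R_{N_k}/4$. Hence \eqref{gain} and \eqref{mass} give
\begin{align*}
d_{k+1}&\le(\gamma\eta+3\eta^2/4)R_{N_k}=\eta\,(1-5\eta/4)R_{N_k},\\
R_{N_{k+1}}&\ge(1-\eta-\eta^2/4)R_{N_k}\ge(1-5\eta/4)R_{N_k}.
\end{align*}
Thus $d_{k+1}\le\eta R_{N_{k+1}}$, as claimed.
\end{proof}

\section{Concluding remarks}\label{sec4}

Theorem~\ref{thm3} can be localized with no loss in the constant. The following statement contains \cite[Theorem 1.3]{DN}, which is obtained by fixing $\varepsilon$ and taking $\min\{c,1/L\}$ as the constant.

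\begin{theorem}\label{local}
For each $0<\varepsilon<1$ there is $L=L(f,\varepsilon)>1$ with the following property. Whenever $1\le M\le N$, $a_M,\dots,a_N\in\C$ and $z\in\D$ satisfies $|f^M(z)|\le\varepsilon$, some point $\xi\in\T$ with $|\xi-z|\le L(1-|z|)$ satisfies
$$
\re\sum_{n=M}^Na_nf^n(\xi)\ge c\sum_{n=M}^N|a_n| .
$$
\end{theorem}

\begin{proof}
Let $h=1-|z|$ and $J=\{\xi\in\T:|\xi-z|\le Lh\}$, a closed arc or the whole circle. By Theorem~\ref{thm3} it is enough to show that $f^M(J)=\T$ when $L$ is large.

Let $m$ be normalized Lebesgue measure on $\T$, and let $\omega(z,U)=\int_U(1-|z|^2)|\xi-z|^{-2}\,dm(\xi)$ be harmonic measure. If $z=|z|e^{i\theta}$ and $\xi=e^{i(\theta+t)}$ with $|t|\le\pi$, then $|t|/\pi\le|\xi-z|\le|t|+h$. Therefore
$$
\omega(z,\T\setminus J)\le\frac1\pi\int_{(L-1)h}^\infty\frac{2\pi^2h}{t^2}\,dt=\frac{2\pi}{L-1}.
$$
Put $g=f^{M-1}$ and $U=\T\setminus g(J)$, an open arc or the empty set. We have L\"owner's identity $\omega(g(z),U)=\omega(z,g^{-1}(U))$: for fixed $U$, both sides are bounded harmonic functions of $z$ with the same boundary values outside a finite set. Since $|f|=1$ on $\T$ and $|f(g(z))|\le\varepsilon$, there is $r=r(f,\varepsilon)<1$ with $|g(z)|\le r$. As $g^{-1}(U)$ does not meet $J$,
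$$
\frac{1-r}{2}\,m(U)\le\omega(g(z),U)\le\omega(z,\T\setminus J)\le\frac{2\pi}{L-1}.
$$
Choose $L=L(f,\varepsilon)$ so large that this forces $m(U)\le1-1/K$. Then $g(J)$ contains a closed arc of length $2\pi/K$, and $f$ maps such an arc onto $\T$ because $\psi'\ge K$.
\end{proof}

We close with three comments on the method.
\begin{enumerate}
\item Analyticity plays no part in Section~\ref{sec3}. Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3} hold, with the same proofs, for every continuous map $f\colon\T\to\T$ which satisfies the conclusion of Lemma~\ref{chord} for some $0<q<1$. In particular they hold for every $C^1$ map of the circle with $\min|f'|>1$.

\item For $f(z)=z^\ell$, $\ell\ge2$, Theorem~\ref{thm3} shows that the Sidon constant of $\{1,\ell,\ell^2,\dots\}$ is at most $1+2\tan^2(\pi/(2\ell))$. Neuwirth (\cite{Ne}) obtained, also without Riesz products, the bound $1+\pi^2/(2\ell^2-2-\pi^2)$ for all lacunary sequences with ratios at least $\ell>\sqrt{1+\pi^2/2}$.

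\item The argument relies on each function of the system being the image of the preceding one under a map of the circle. As it stands, it does not cover Weiss's theorem for non-integer ratios $k_{n+1}/k_n$. Nor does it give the dimension estimate of \cite{KS}, and one may ask whether that result has an equally short proof.
\end{enumerate}

\begin{thebibliography}{CFLQ}

\bibitem[Bo]{Bo}
\textsc{Bousch, T.}
Le poisson n'a pas d'ar\^etes.
\emph{Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} \textbf{36} (2000), 489--508.

\bibitem[CFLQ]{CFLQ}
\textsc{Chen, Y.; Fu, X.; Lin, Z.; Qiu, Y.}
Normal approximation for iterated inner functions.
Preprint, 2026, arXiv:2604.16002.

\bibitem[DN]{DN}
\textsc{Donaire, J.\ J.; Nicolau, A.}
Iterates of Blaschke products and Peano curves.
\emph{Int.\ Math.\ Res.\ Not.}, published online in 2022; arXiv:2111.09828.

\bibitem[KWW]{KWW}
\textsc{Kahane, J.-P.; Weiss, M.; Weiss, G.}
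On lacunary power series.
\emph{Ark.\ Mat.} \textbf{5} (1963), 1--26.

\bibitem[KS]{KS}
\textsc{Kakaroumpas, S.; Soler i Gibert, O.}
Preimages under linear combinations of iterates of finite Blaschke products.
arXiv:2311.02717.

\bibitem[Ne]{Ne}
\textsc{Neuwirth, S.}
Metric unconditionality and Fourier analysis.
\emph{Studia Math.} \textbf{131} (1998), 19--62; arXiv:math/9707211.

\bibitem[N]{N}
\textsc{Nicolau, A.}
Convergence of linear combinations of iterates of an inner function.
\emph{J.\ Math.\ Pures Appl.} \textbf{161} (2022), 135--165; arXiv:2103.07238.

\bibitem[NS]{NS}
\textsc{Nicolau, A.; Soler i Gibert, O.}
A central limit theorem for inner functions.
\emph{Adv.\ Math.} \textbf{401} (2022), 108318.

\bibitem[SZ]{SZ}
\textsc{Salem, R.; Zygmund, A.}
Lacunary power series and Peano curves.
\emph{Duke Math.\ J.} \textbf{12} (1945), 569--578.

\bibitem[W]{W}
\textsc{Weiss, M.}
Concerning a theorem of Paley on lacunary power series.
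\emph{Acta Math.} \textbf{102} (1959), 225--238.

\end{thebibliography}
\end{document}
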